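\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem*{sg}{Sylvester-Gallai Theorem}
\newtheorem*{ramsey}{Ramsey's Theorem}
\newtheorem*{hj}{Hales-Jewett Theorem}

\DeclareMathOperator{\HJ}{HJ}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Unavoidable Flats Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geelen and Kroeker showed that independent sets, affine geometries and projective geometries are the unavoidable flats in simple matroids of high rank over a fixed prime field. We give a short proof whose only outside ingredients are Ramsey's Theorem and the Hales-Jewett Theorem. Changing one lemma gives the extension to all finite fields, which is due to Geelen, Kroeker and Nelson.
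\end{abstract}

\maketitle

\section{Introduction}

The search for unavoidable flats began with a question of Sylvester, which was answered by Gallai~\cite{Gallai}.

\begin{sg}
A finite set of points in the real plane is either collinear or meets some line in exactly two points.
\end{sg}

A two-point line is an independent flat of rank two. Over the reals, simple matroids of high enough rank have independent flats of any prescribed rank, by work of Hansen~\cite{Hansen} and of Bonnice and Edelstein~\cite{BoEd}. Over a finite field, affine and projective geometries have no large independent flats. Geelen and Kroeker~\cite{GK} proved that, for prime fields, these are the only obstructions.

\begin{theorem}[\cite{GK}]\label{main}
Let $p$ be a prime and $k$ a positive integer. There is an integer $N_p(k)$ such that each simple $\GF(p)$-representable matroid $M$ of rank at least $N_p(k)$ has a rank-$k$ flat $F$ that is independent or satisfies $M|F\cong\AG(k-1,p)$ or $M|F\cong\PG(k-1,p)$.
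\end{theorem}

Their proof starts from Kelly's use of Reid geometries~\cite{Kelly} and extends it to connected matroids of higher rank. An induction on the sizes of flats then finds an affine geometry in a contraction. The Hales-Jewett Theorem lifts this geometry to a restriction, and the theorem of Graham, Leeb and Rothschild~\cite{GLR} turns the restriction into a flat. A further induction deals with disconnected flats.

Geelen, Kroeker and Nelson~\cite{GKN} extended the result to every finite field; see also Kroeker's thesis~\cite{Kroeker}.

\begin{theorem}[\cite{GKN}]\label{general}
Let $\bF$ be a finite field and $k$ a positive integer. Each simple $\bF$-representable matroid of sufficiently high rank has a rank-$k$ flat that is independent or is an affine or projective geometry over a subfield of $\bF$.
\end{theorem}

They first obtain an affine geometry over the prime subfield, and then apply the Graham-Leeb-Rothschild Theorem to colourings of flats of several ranks. Ge~\cite{Ge} has since used Theorem~\ref{general} to treat matroids with an excluded uniform minor.

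We prove Theorem~\ref{main} by working directly with vectors. If there is no large independent flat, then every large independent set spans a point with many nonzero coordinates. We use this observation twice: with Ramsey's Theorem it gives a cube, and with the Hales-Jewett Theorem it turns the cube into a cone over a large flat. Repeated coning then builds an affine or projective geometry. The argument needs no minors, connectivity or Reid geometries, and it does not use the Graham-Leeb-Rothschild Theorem.

Several of the devices are borrowed. The Hales-Jewett Theorem already has a role in~\cite{GK}, and our cones resemble the full lines through a common point in \cite[Lemma~2.3]{GK}. Binary cones appear, as doublings and lift-joins, in the work of Nelson and Nomoto~\cite{NeNo,NeNo2}. Nelson and Norin~\cite{NN} used the absence of independent flats to force exponential growth in the number of points, whereas we apply it to the number of nonzero coordinates. Applying the Hales-Jewett Theorem with whole patterns as colours is familiar from Spencer's proof~\cite{Spencer} of the Graham-Leeb-Rothschild Theorem, and our last induction follows Erd\H{o}s and Szekeres~\cite{ES}.

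Sections~2 and~3 contain the whole proof of Theorem~\ref{main}. In Section~4 we replace one lemma to obtain Theorem~\ref{general}.

\section{Building Cubes}

Theorem~\ref{main} is trivial for $k=1$. Fix $k\ge2$ and $\bF=\GF(p)$, and let $\cM$ be the class of simple $\bF$-representable matroids with no rank-$k$ independent flat. This class is closed under restriction to flats.

We take each $M\in\cM$ together with a representation in a vector space $V$ over $\bF$, and we write $X$ for the set of all nonzero scalar multiples of the vectors representing its elements. Thus each subspace $W$ of $V$ determines a flat of $M$, whose set of vectors is $X\cap W$.

An \emph{independent $n$-tuple} is a sequence $x=(x_1,\ldots,x_n)$ of linearly independent vectors in $X$. For $a\in\bF^n$ we write $a\cdot x=a_1x_1+\cdots+a_nx_n$, and we define the \emph{type} of $x$ to be the set
$$\{a\in\bF^n : a\cdot x\in X\}.$$
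There are at most $2^{p^n}$ types of independent $n$-tuples. We write $[n]$ for $\{1,\ldots,n\}$.

\begin{lemma}\label{long}
For $M\in\cM$ and $s\ge0$, the type of each independent $k^s$-tuple contains a vector with at least $2^s$ nonzero entries.
\end{lemma}

\begin{proof}
This is clear for $s=0$. For $s\ge1$, split the tuple into $k$ blocks of length $k^{s-1}$. By induction, for each $j\in[k]$ there is a linear combination $y_j\in X$ of the $j$th block with at least $2^{s-1}$ nonzero coefficients. The vectors $y_1,\ldots,y_k$ span a rank-$k$ flat, which is not independent. So $X$ contains a linear combination of $y_1,\ldots,y_k$ with at least two nonzero coefficients. Expressed in terms of the original tuple, it has at least $2^s$ nonzero coefficients.
\end{proof}

For $a\in\bF^n$, let $\Sigma(a)=\{\sum_{i\in I}a_i : I\subseteq[n]\}$, and call $a$ \emph{complete} if $\Sigma(a)=\bF$. The next lemma is the only place where we need $p$ to be prime. Its proof is the easiest case of the Cauchy-Davenport Theorem.

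\begin{lemma}\label{complete}
There is an integer $\ell$ such that, for every $M\in\cM$, the type of each independent $\ell$-tuple contains a complete vector.
\end{lemma}

\begin{proof}
Appending a nonzero entry $\alpha$ to a vector changes its set $S$ of subset sums to $S\cup(S+\alpha)$. Since $\alpha$ generates the additive group of $\bF$, this set is larger than $S$ unless $S=\bF$. Hence any vector with at least $p-1$ nonzero entries is complete, and by Lemma~\ref{long} we can take $\ell=k^p$.
\end{proof}

To find a cube we combine Lemma~\ref{long} with the following result~\cite{Ramsey}.

\begin{ramsey}
For positive integers $n$, $m$ and $c$, if the $n$-element subsets of a sufficiently large set are $c$-coloured, then there is an $m$-element subset whose $n$-element subsets all have the same colour.
\end{ramsey}

\begin{lemma}\label{cube}
For each $d\ge1$, if $M\in\cM$ has sufficiently high rank, then there are linearly independent vectors $v_0,\ldots,v_d\in V$ such that $v_0+\sum_{j\in J}v_j\in X$ for every $J\subseteq[d]$.
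\end{lemma}

\begin{proof}
Let $n=k^d$. Order the vectors representing a basis of $M$, and colour each set of $n$ of them by its type when listed in increasing order. By Ramsey's Theorem, there are basis vectors $b_1<b_1'<\cdots<b_n<b_n'$ whose increasing $n$-tuples all have the same type. By Lemma~\ref{long}, this type contains a vector $a$ with at least $d$ nonzero entries. For any $I\subseteq[n]$, replacing $b_i$ by $b_i'$ for each $i\in I$ leaves $(b_1,\ldots,b_n)$ increasing, so
$$\sum_{i\in[n]}a_ib_i+\sum_{i\in I}a_i(b_i'-b_i)\in X.$$
Let $v_0=\sum_{i\in[n]}a_ib_i$, and let $v_1,\ldots,v_d$ be $d$ of the vectors $a_i(b_i'-b_i)$ with $a_i\ne0$. Then $v_0,\ldots,v_d$ are linearly independent, because the $2n$ vectors $b_i$ and $b_i'-b_i$ are.
\end{proof}

\section{Proof of the Main Theorem}

Our second tool is the theorem of Hales and Jewett~\cite{HJ}, in its basic form for lines.

\begin{hj}
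For positive integers $r$ and $c$ there is an integer $h=\HJ(r,c)$ with the following property. If the words of length $h$ over an $r$-letter alphabet are $c$-coloured, then we can choose a nonempty set $J\subseteq[h]$ and fix the letters in the positions outside $J$ so that the $r$ resulting words that are constant on $J$ all have the same colour.
\end{hj}

The next lemma provides a cone over a large flat. Its apex $u$ may or may not belong to $X$.

\begin{lemma}\label{cone}
For each $m\ge1$, if $M\in\cM$ has sufficiently high rank, then there is an $m$-dimensional subspace $W$, spanned by vectors in $X$, and a vector $u\in V\setminus W$ such that
$$w+\lambda u\in X\iff w\in X$$
for all $w\in W\setminus\{0\}$ and $\lambda\in\bF$.
\end{lemma}

\begin{proof}
Take $\ell$ from Lemma~\ref{complete}, let $n=m\ell$ and $h=\HJ(2^n,2^{p^n})$, and take $v_0,\ldots,v_{h+n}$ from Lemma~\ref{cube}. For each $n\times h$ matrix $A$ with entries in $\{0,1\}$, define the $n$-tuple $x(A)$ by
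$$x_i(A)=v_0+v_{h+i}+\sum_{j\in[h]}A_{ij}v_j\qquad(i\in[n]).$$
These vectors belong to $X$, and they are linearly independent since $v_{h+i}$ occurs only in $x_i(A)$. Colour $A$ by the type of $x(A)$.

Read column by column, $A$ is a word of length $h$ over the alphabet $\{0,1\}^n$. By the Hales-Jewett Theorem, there is a nonempty set $J\subseteq[h]$ and a matrix $A$, zero in the columns indexed by $J$, whose colour is unchanged when those columns are all replaced by any one $\eps\in\{0,1\}^n$. Let $x=x(A)$ and $u=\sum_{j\in J}v_j$. Then $u$ is not in the span of $x$, since no $v_j$ with $j\in J$ occurs in any $x_i$. Moreover, $(x_1+\eps_1u,\ldots,x_n+\eps_nu)$ has the same type as $x$ for every $\eps\in\{0,1\}^n$. In other words, for all $a\in\bF^n$ and $\lambda\in\Sigma(a)$,
\begin{equation}\label{shift}
a\cdot x+\lambda u\in X\iff a\cdot x\in X.
\end{equation}

Split $x$ into $m$ blocks of length $\ell$. By Lemma~\ref{complete}, for each $j\in[m]$ there is a linear combination $y_j\in X$ of the $j$th block whose vector of coefficients is complete. Let $W$ be the span of $y_1,\ldots,y_m$, so that $\dim W=m$ and $u\notin W$. If $w=a\cdot x$ is a nonzero vector in $W$, then some block of $a$ is a nonzero multiple of a complete vector. Hence $\Sigma(a)=\bF$, and~\eqref{shift} gives the result.
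\end{proof}

It remains to take cones repeatedly, and for this we let the ranks of the two geometries vary separately. Outcome (i) below gives a flat isomorphic to $\PG(s-1,p)$, and outcome (ii) gives a flat isomorphic to $\AG(t-1,p)$. So the case $s=t=k$ proves Theorem~\ref{main}.

\begin{theorem}\label{offdiagonal}
For all $s,t\ge1$, if $M\in\cM$ has sufficiently high rank, then $V$ has a subspace $U$ such that either
\begin{itemize}
\item[(i)] $\dim U=s$ and $X\cap U=U\setminus\{0\}$, or
\item[(ii)] $\dim U=t$ and $X\cap U=U\setminus H$ for some subspace $H$ of $U$ of dimension $t-1$.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $s+t$. If $s=1$ or $t=1$, let $U$ be the span of one vector in $X$. Otherwise, choose a rank $m$ that suffices for both $(s-1,t)$ and $(s,t-1)$, and take $W$ and $u$ from Lemma~\ref{cone}. The set $X\cap W$ represents a rank-$m$ member of $\cM$, so we can apply induction inside $W$.

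\medskip
\noindent\textbf{Case 1.} \emph{The vector $u$ is in $X$.}

By the result for $(s-1,t)$, either (ii) holds or there is an $(s-1)$-dimensional subspace $U'$ of $W$ whose nonzero vectors all lie in $X$. In the latter case $U=U'+\langle u\rangle$ satisfies (i).

\medskip
\noindent\textbf{Case 2.} \emph{The vector $u$ is not in $X$.}

By the result for $(s,t-1)$, either (i) holds or there are subspaces $H'\subset U'$ of $W$, of dimensions $t-2$ and $t-1$, with $X\cap U'=U'\setminus H'$. In the latter case $U=U'+\langle u\rangle$ and $H=H'+\langle u\rangle$ satisfy (ii).
\end{proof}

\section{Other Finite Fields}

Now let $\bF$ be any finite field, of order $q$. For $k\ge2$, let $\cM_k$ be the class of simple $\bF$-representable matroids in which no rank-$k$ flat is independent or representable over a proper subfield of $\bF$. The following takes the place of Lemma~\ref{complete}; recovering a subfield from a set that fails to grow is a standard step in additive combinatorics.

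\begin{lemma}\label{complete2}
There is an integer $\ell$ such that, for every $M\in\cM_k$, the type of each independent $\ell$-tuple contains a complete vector.
\end{lemma}

\begin{proof}
Let $c=k2^q$. We show, for $s=2,\ldots,q$, that the type of each independent $c^{s-2}$-tuple contains a vector $a$ with $|\Sigma(a)|\ge s$. For $s=2$, take $a=(1)$. Suppose that the assertion holds for some $s<q$, but that there is an independent $c^{s-1}$-tuple $x$ with $|\Sigma(a)|\le s$ for every $a$ in its type.

Split $x$ into $c$ equal blocks. Each block has a linear combination in $X$ whose coefficients have exactly $s$ subset sums. Some $k$ of these combinations, say $y_1,\ldots,y_k$, give the same set $S$ of subset sums. Let $F$ be the rank-$k$ flat that they span, and let $K=\{\mu\in\bF:\mu S\subseteq S\}$.

Each element of $F$ is represented by a vector $\mu_1y_1+\cdots+\mu_ky_k$ with some $\mu_j=1$. Writing this vector as $a\cdot x$, we have $\Sigma(a)=\mu_1S+\cdots+\mu_kS$. As $0\in S$, this set contains $S$, and it has size at most $s$, so
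$$\mu_1S+\cdots+\mu_kS=S.$$
In particular $\mu_1,\ldots,\mu_k\in K$, and $\mu_iS=S$ whenever $\mu_i\ne0$. Since $F$ is not independent, one of its elements has at least two nonzero coefficients, and so $S+S\subseteq S$. Thus $K$ contains $0$ and $1$ and is closed under addition and multiplication, which makes it a subfield of $\bF$. As $S$ has a nonzero element, $|K|\le|S|<q$. So $M|F$ is representable over a proper subfield, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We use induction on $q$. Choose a rank $k'\ge\max(k,2)$ that suffices for $k$ and every proper subfield of $\bF$. A matroid with a rank-$k'$ flat that is independent or representable over a proper subfield has the required flat, so we need only consider matroids in $\cM_{k'}$. This class is closed under restriction to flats, and its members have no rank-$k'$ independent flat. Therefore Lemmas~\ref{long}, \ref{cube} and~\ref{cone} and Theorem~\ref{offdiagonal} hold for $\cM_{k'}$ with the same proofs, reading $q$ for $p$, $k'$ for $k$, and Lemma~\ref{complete2} for Lemma~\ref{complete}. Now apply Theorem~\ref{offdiagonal} with $s=t=k$.
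\end{proof}

\end{document}
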